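\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}

\title{The universal counting function of lattice polytopes}
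\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal counting function of a lattice polytope in $\R^n$ records its number of points in each lattice containing $\Z^n$.
B\'ar\'any and Kantor asked when two lattice polytopes have the same universal counting function, and gave the answer for polygons.
Using a decomposition of dilated simplices into half-open alcoves, we give the answer in every dimension: this happens exactly when the polytopes are equidecomposable by maps $x\mapsto\pm x+v$ with $v\in\Z^n$.
We also show that it happens exactly when they have the same widths and their projections to each plane have the same area.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be a \emph{lattice polytope}, the convex hull of a nonempty finite subset of $\Z^n$. A \emph{superlattice} is a lattice $\Lambda\subset\R^n$ that contains $\Z^n$. B\'ar\'any and Kantor defined the \emph{universal counting function} of $P$ on superlattices by
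$$U_P(\Lambda)=|P\cap\Lambda|$$
\cite{BK}. Its values at the lattices $\frac1t\Z^n$ form the Ehrhart polynomial of $P$.

An equality of Ehrhart polynomials always comes from cutting and pasting. Two lattice polytopes with the same Ehrhart polynomial can be partitioned into finitely many relatively open simplices that correspond under $\GL_n(\Z)\ltimes\Z^n$. This was shown by Greenberg for $n=2$ \cite{Greenberg}, by Erbe, Haase and Santos for $n=3$ \cite{EHS}, and recently by Liu, Tang and Tao for all $n$ \cite{LTT}.

In 1999, B\'ar\'any and Kantor raised the problem of solving the equation $U_P=U_Q$, and asked whether it too comes from cutting and pasting; see \cite{BK} and \cite[Section 1.2]{EHS}. They found a necessary condition on the volumes of opposite facets, and they solved the equation for polygons. As far as we know, no characterization has been given for any $n\ge3$. The theorems above do not give one. They do provide a unimodular equidecomposition when $U_P=U_Q$, but even unimodularly equivalent polytopes can have different universal counting functions (Example \ref{ex:product}). The only affine maps that carry every superlattice onto itself are those in the group
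$$G=\{x\mapsto \pm x+v\mid v\in\Z^n\}.$$

We prove that this small group accounts for all solutions. Informally, the result reads as follows.

\begin{theorem*}
Two lattice polytopes $P,Q\subset\R^n$ satisfy $U_P=U_Q$ if and only if $P$ can be cut into finitely many pieces that can be moved by elements of $G$ to form $Q$. This holds if and only if $P$ and $Q$ have the same width in each direction and shadows of the same area on each plane.
\end{theorem*}

The pieces form exact partitions, boundaries included. The last condition involves only dimensions one and two, whatever $n$ is, and we will reduce it to a finite test on faces.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[black!20] (1,0)--(2,0)--(3,1)--cycle;
\draw[thick] (0,0)--(2,0)--(3,1)--(2,2)--(0,1)--cycle;
\draw[dashed] (1,0)--(3,1);
\foreach \x in {0,...,3} \foreach \y in {0,1,2} \fill (\x,\y) circle (1.3pt);
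\begin{scope}[xshift=5.5cm]
\fill[black!20] (2,2)--(1,2)--(0,1)--cycle;
\draw[thick] (0,0)--(1,0)--(3,1)--(2,2)--(1,2)--(0,1)--cycle;
\draw[dashed] (0,1)--(2,2);
\foreach \x in {0,...,3} \foreach \y in {0,1,2} \fill (\x,\y) circle (1.3pt);
\end{scope}
\end{tikzpicture}
\caption{A pentagon and a hexagon with the same universal counting function. Each has its lower left vertex at the origin. The map $x\mapsto(3,2)-x$ exchanges the two shaded half-open triangles.}
\label{fig:pair}
\end{figure}

Bullock and Jiang \cite{BJ} compute the Ehrhart series of an alcoved polytope by splitting it into disjoint half-open alcoves. We split a dilated simplex in a similar way, but we keep the pieces themselves, up to lattice translation, in place of their Ehrhart series. This lets us turn a dissection with rational pieces into a relation between lattice polytopes. Counting in superlattices detects the top-dimensional part of the difference between $P$ and $Q$. The half-open alcoves then let us rewrite the remainder with lattice polytopes of smaller dimension and repeat.

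Some of our tools are lattice versions of facts about McMullen's polytope algebra \cite{McM77,McM89}; see also Morelli \cite{Morelli}. We say so where they occur and include their proofs. Fourier analysis was applied to equidecomposability by lattice translations by Lev and Liu \cite{LL}.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and restates equidecomposability as an identity of periodic functions. Section \ref{sec:alcoves} contains the decomposition into half-open alcoves and its consequences. In Section \ref{sec:count}, we show that superlattice counts detect every nonzero even combination of lattice polytopes. In Section \ref{sec:faces}, we relate these combinations to volumes of faces and of shadows. The precise main result is Theorem \ref{thm:main}, in Section \ref{sec:proof}. In Section \ref{sec:generic}, we deduce that a polytope in general position is determined by its universal counting function up to $G$.

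\section{Preliminaries}\label{sec:prelim}

This section collects the facts from convexity that we use and introduces the vector space in which we compute. Polytopes are convex and nonempty, and need not be full-dimensional.

\subsection{Faces and volumes}
For a polytope $R$ and $u\in\R^n$, let $h(R,u)$ be the maximum of $\langle u,\cdot\rangle$ on $R$, and let $R_u$ be the face where it is attained. In particular $R_0=R$. We have
$$(R+S)_u=R_u+S_u,\qquad(-R)_u=-(R_{-u}),\qquad(R_u)_{u'}=R_{u+\varepsilon u'}$$
for all small $\varepsilon>0$. We write $R-S$ for the Minkowski sum $R+(-S)$. The \emph{width} of $R$ is
$$\wid(R,u)=h(R,u)+h(R,-u)=h(R-R,u).$$
The $k$-dimensional Euclidean volume is denoted by $\vol_k$. It is zero on polytopes of smaller dimension, and $\vol_0$ of a point is $1$.

\begin{theorem}[{\cite[Chapters 2 and 3]{Bar08}}]\label{thm:euler}
On the span of the indicator functions of closed convex polyhedra, bounded or not, there is a linear functional $\chi$ with $\chi(\one_R)=1$ for every nonempty polyhedron $R$. For any linear map $\pi$, the assignment $\one_R\mapsto\one_{\pi R}$ extends linearly to this span.
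\end{theorem}

\begin{theorem}[{\cite[Section 5.1]{Schneider}}]\label{thm:mixed}
For polytopes in a $d$-dimensional Euclidean space, $\vol_d(\sum_i t_iR_i)$ is a polynomial in the $t_i\ge0$. Its polarization, the mixed volume $\MV$, is symmetric and translation invariant, and $\MV(R,\dots,R)=\vol_d(R)$. It vanishes if the sum of its arguments has dimension less than $d$. For $d\ge2$,
$$\MV(R_1,\dots,R_d)=\frac1d\sum_{|u|=1}h(R_d,u)\,\MV\bigl((R_1)_u,\dots,(R_{d-1})_u\bigr),$$
where the mixed volumes on the right are taken in $u^\perp$.
\end{theorem}

\subsection{Lattice polytopes modulo translation}

\begin{definition}
Let $\F$ be the real vector space of functions on $\R^n$ spanned by the $\one_R$, where $R$ is a lattice polytope. Let $\N\subset\F$ be spanned by the differences $\one_{R+v}-\one_R$ with $v\in\Z^n$. We set $\Pi=\F/\N$ and write $[A]$ for the class of $\one_A$ whenever $\one_A\in\F$. The span of the classes of lattice polytopes of dimension at most $d$ is denoted by $\Pi_{\le d}$.
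\end{definition}

\begin{definition}
Let $\alpha\in\Pi$ be represented by $f\in\F$. Its \emph{periodization} and its \emph{counting function} are
$$\per(\alpha)(x)=\sum_{v\in\Z^n}f(x+v),\qquad U_\alpha(\Lambda)=\sum_{x\in\Lambda}f(x)=\sum_{x\in\Lambda/\Z^n}\per(\alpha)(x).$$
We write $\bar\alpha$ for the class of $f(-x)$, and call $\alpha$ \emph{even} if $\bar\alpha=\alpha$. For a positive integer $t$, we set $\delta_tf(x)=f(x/t)$ and write $\delta_t\alpha$ for its class.
\end{definition}

None of these depends on the choice of $f$. We have $U_{[P]}=U_{[-P]}=U_P$ and $\delta_t[P]=[tP]$. A periodization takes only finitely many values.

\subsection{Equidecomposability}

\begin{definition}
Two sets $A,B\subset\R^n$ are \emph{$G$-equidecomposable} if there are relatively open simplices $T_1,\dots,T_r$ with rational vertices and $g_1,\dots,g_r\in G$ such that $A=\bigsqcup_iT_i$ and $B=\bigsqcup_ig_iT_i$.
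\end{definition}

\begin{lemma}\label{lem:cut}
Lattice polytopes $P$ and $Q$ are $G$-equidecomposable if and only if $[P]+[-P]$ and $[Q]+[-Q]$ have the same periodization.
\end{lemma}

\begin{proof}
The periodization of $[P]+[-P]$ at $x$ is $|\{g\in G\mid gx\in P\}|$. This number is additive over partitions and invariant under $G$, so the condition is necessary.

For the converse, let $E$ be the set of $x\in[0,1)^n$ whose first coordinate outside $\{0,\frac12\}$, if there is one, is less than $\frac12$. Then $E$ meets each $G$-orbit exactly once. Its points with nontrivial stabilizer are those of $\{0,\frac12\}^n$. Only finitely many sets $gE$ meet $P\cup Q$. We can therefore partition $E$ into relatively open rational simplices $T$ so that each $gT$ is contained in or disjoint from $P$, the same holds for $Q$, and each point of $\{0,\frac12\}^n$ is a piece by itself.

The distinct sets $gT$ partition $\R^n$. For $x\in T$, the number of images of $T$ inside $P$ is $|\{g\mid gx\in P\}|$ divided by the order of the stabilizer of $x$. By hypothesis, $Q$ contains the same number of images of $T$. Matching them for each $T$ gives the equidecomposition.
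\end{proof}

\section{Dilations and half-open alcoves}\label{sec:alcoves}

The pieces in Lemma \ref{lem:cut} are rational, while $\Pi$ only involves lattice polytopes. A dilation clears the denominators of the pieces. To undo that dilation, we need to know how $\delta_t\alpha$ depends on $t$.

\begin{definition}
Let $d\ge1$. For a permutation $w\in\mathcal S_d$, define the \emph{half-open alcove}
$$A_w=\{y\in[0,1)^d\mid\text{for all }i<j,\ \ y_i\le y_j\iff w(i)<w(j)\}.$$
Let $\des(w)$ be the number of $i$ with $w(i)>w(i+1)$.
\end{definition}

Sorting the coordinates of $y$, with ties broken by index, shows that the $A_w$ partition $[0,1)^d$. If $\sigma=w^{-1}$, then $A_w$ is given by $0\le y_{\sigma(1)}\le\dots\le y_{\sigma(d)}<1$, with a strict inequality at each descent of $\sigma$. So these are the half-open alcoves of the breadth-first shelling of the cube in \cite{BJ}, each with its facet $y_{\sigma(d)}=1$ also removed. The following is a geometric form of Worpitzky's identity.

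\begin{lemma}\label{lem:alcoves}
Let $\Delta=\{x\in\R^d\mid0\le x_1\le\dots\le x_d<1\}$. For each integer $t\ge1$, the set $t\Delta$ is a disjoint union of integer translates of the $A_w$, in which $A_w$ occurs $\binom{t+d-1-\des(w)}{d}$ times.
\end{lemma}

\begin{proof}
Each $x\in\R^d$ is uniquely $a+y$ with $a\in\Z^d$ and $y$ in some $A_w$. If $w(i)<w(i+1)$, then $x_i\le x_{i+1}$ is equivalent to $a_i\le a_{i+1}$. Otherwise it is equivalent to $a_i<a_{i+1}$. Thus $x\in t\Delta$ if and only if $0\le a_1\le\dots\le a_d\le t-1$, with a strict inequality at each descent of $w$. The binomial coefficient counts these vectors $a$.
\end{proof}

This gives McMullen's polynomiality theorem \cite{McM77} in the form that we need.

\begin{corollary}\label{cor:poly}
For each $\alpha\in\Pi$ there are unique $\alpha_0,\dots,\alpha_n\in\Pi$ such that $\delta_t\alpha=\sum_kt^k\alpha_k$ for all integers $t\ge1$.
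\end{corollary}

\begin{proof}
By triangulation and inclusion-exclusion, it suffices to treat $\alpha=[S]$ for a lattice simplex $S$. We induct on $d=\dim S$, the case $d=0$ being clear. After a lattice translation, $S$ is the image of the closure of $\Delta$ under an injective linear map $M$ with integer matrix. Hence $S=M\Delta\sqcup S'$ for a facet $S'$. Each $MA_w$ is a lattice simplex with some facets removed, so its indicator function lies in $\F$. Since $M\Z^d\subset\Z^n$, Lemma \ref{lem:alcoves} gives
$$[tS]=[tS']+\sum_{w\in\mathcal S_d}\binom{t+d-1-\des(w)}{d}[MA_w].$$
The upper entries are nonnegative, so the binomial coefficients are polynomials in $t$ of degree $d$.
\end{proof}

The maps $\alpha\mapsto\alpha_k$ are linear and commute with $\alpha\mapsto\bar\alpha$, and $\alpha=\sum_k\alpha_k$. We set $\alpha_k=0$ for $k>n$.

\begin{lemma}\label{lem:descent}
Let $V\subseteq\R^n$ be a rational subspace of dimension $d\ge1$, and let $\alpha$ be a linear combination of classes of lattice polytopes contained in $V$.
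\begin{enumerate}[(1)]
\item If $\per(\alpha)$ vanishes on $V$, then $\alpha=0$. In particular, $\per$ is injective on $\Pi$.
\item If $\per(\alpha)$ vanishes almost everywhere on $V$, then $\alpha\in\Pi_{\le d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\alpha$ by $f\in\F$ supported in $V$. Let $\Gamma=V\cap\Z^n$, and let $C\subset V$ be a half-open fundamental parallelepiped of $\Gamma$. Put $f_v=f\cdot\one_{C+v}$ for $v\in\Gamma$, and $g=\per(\alpha)\cdot\one_C$. Then
$$f(x)-g(x)=\sum_{v\in\Gamma}\bigl(f_v(x)-f_v(x+v)\bigr).$$
Only finitely many $f_v$ are nonzero, and each is a combination of indicator functions of rational polytopes. Hence there is an $N\ge1$ such that $(f-g)(x/t)$ lies in $\N$ whenever $N$ divides $t$.

In case (1) we have $g=0$, so $\delta_t\alpha=0$ for these $t$. In case (2), $g$ is constant on the relatively open cells of a finite rational hyperplane arrangement in $V$. It is zero on the unbounded cells and on those of dimension $d$. So $g$ is a combination of indicator functions of rational polytopes of dimension less than $d$. After replacing $N$ by a multiple, we get $\delta_t\alpha\in\Pi_{\le d-1}$ whenever $N$ divides $t$.

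By Corollary \ref{cor:poly}, $t\mapsto\delta_t\alpha$ is a polynomial. Viewed in $\Pi$ in the first case and in $\Pi/\Pi_{\le d-1}$ in the second, it has infinitely many zeros. It therefore vanishes at $t=1$.
\end{proof}

\section{Counting in superlattices}\label{sec:count}

We now show that an even class is determined by its counting function. Refining a superlattice along a hyperplane turns the count into a sum of volumes of parallel slices, of the kind used by Barvinok in \cite{Bar06}. This reduces the question to one variable.

\begin{lemma}\label{lem:bernoulli}
Let $p$ be a real polynomial with $p(s)=p(1-s)$. If $\sum_{j=0}^{m-1}p(j/m)$ takes the same value for infinitely many positive integers $m$, then $p=0$.
\end{lemma}

\begin{proof}
The Bernoulli polynomials $B_k$ form a basis of $\R[s]$ and satisfy
$$B_k(1-s)=(-1)^kB_k(s),\qquad\sum_{j=0}^{m-1}B_k(j/m)=m^{1-k}B_k(0).$$
Moreover $B_k(0)\ne0$ for even $k$. By the first identity, $p=\sum_{k\text{ even}}c_kB_k$. By the second, the Laurent polynomial $\sum_{k\text{ even}}c_kB_k(0)m^{1-k}$ takes one value infinitely often, so it is constant. All its exponents are odd, so every $c_k$ is zero.
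\end{proof}

\begin{theorem}\label{thm:injective}
If $\alpha\in\Pi$ is even and $U_\alpha(\Lambda)=0$ for every superlattice $\Lambda$, then $\alpha=0$.
\end{theorem}

\begin{proof}
Let $d\ge0$ be minimal with $\alpha\in\Pi_{\le d}$. If $d=0$, then $\alpha=c[\{0\}]$ and $c=U_\alpha(\Z^n)=0$. Suppose that $d\ge1$. Since $\alpha=\frac12(\alpha+\bar\alpha)$, we may write
\begin{equation}\label{eq:alpha}
\alpha=\sum_Rc_R\bigl([R]+[-R]\bigr),
\end{equation}
where each $R$ is a lattice polytope of dimension at most $d$ with a vertex at the origin. Let $V$ be the linear span of one of the $d$-dimensional polytopes $R$. Let $\gamma$ be the part of \eqref{eq:alpha} coming from the polytopes whose span is $V$. We will show that $\gamma\in\Pi_{\le d-1}$. Doing this for each such $V$ gives $\alpha\in\Pi_{\le d-1}$, which contradicts the choice of $d$.

Let $\Gamma=V\cap\Z^n$, and let $\xi$ be any linear functional on $V$ with $\xi(\Gamma)=\Z$. Choose a basis $b_1,\dots,b_d$ of $\Gamma$ with $\xi(b_1)=1$ and $\xi(b_i)=0$ for $i>1$. For $\beta\in\Pi$ and $s\in\R$, define
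$$I_\beta(s)=\int_{[0,1)^{d-1}}\per(\beta)(sb_1+y_2b_2+\dots+y_db_d)\,dy.$$
When $d=1$, this is the value of $\per(\beta)$ at $sb_1$. For each $s$ the integrand is a finite combination of indicator functions of convex sets, so it is Riemann integrable. Consider the superlattices
$$\Lambda_{m,N}=\Z^n+\Z\frac{b_1}m+\Z\frac{b_2}N+\dots+\Z\frac{b_d}N.$$
The points $\frac jmb_1+\sum_{i>1}\frac{j_i}Nb_i$ with $0\le j<m$ and $0\le j_i<N$ represent each coset of $\Z^n$ once. Hence, for every $m\ge1$,
\begin{equation}\label{eq:slices}
\sum_{j=0}^{m-1}I_\alpha(j/m)=\lim_{N\to\infty}N^{1-d}\,U_\alpha(\Lambda_{m,N})=0.
\end{equation}

We look separately at the two kinds of terms in \eqref{eq:alpha}. Suppose first that $R$ spans $V$, and write $R^s=R\cap\xi^{-1}(s)$. Up to a constant normalizing factor, $I_{[R]}(s)=\sum_{i\in\Z}\vol_{d-1}(R^{i+s})$, where empty slices contribute zero. The functional $\xi$ takes integer values at the vertices of $R$. So for each $i$, the slice $R^{i+s}$ is either empty for all $0<s<1$, or equal to $(1-s)R^i+sR^{i+1}$ for all $0<s<1$. By Theorem \ref{thm:mixed}, $I_\gamma$ agrees on $(0,1)$ with a polynomial $p$. Since $\per(\gamma)$ is even and periodic, $p(s)=p(1-s)$.

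Suppose next that $R$ does not span $V$. Each nonempty set $V\cap(\pm R+v)$ with $v\in\Z^n$ is then a polytope of dimension at most $d-1$. It has positive $(d-1)$-dimensional volume in at most one level set of $\xi$. Only finitely many of these sets meet the parallelepiped spanned by $b_1,\dots,b_d$. Thus $I_{\alpha-\gamma}$ vanishes at all but finitely many points of $[0,1)$.

It follows that $I_\alpha-p$ is supported on a finite subset of $[0,1)$. Let $q$ be a common denominator of the rational points of that subset. Then $\sum_{j=0}^{m-1}(I_\alpha-p)(j/m)$ is the same for all multiples $m$ of $q$. By \eqref{eq:slices} and Lemma \ref{lem:bernoulli}, $p=0$.

Now view $\per(\gamma)$ as a bounded function on the torus $V/\Gamma$. For $r\in\Z$, its Fourier coefficient at $r\xi$ is $\int_0^1p(s)e^{-2\pi irs}\,ds=0$. Every element of the dual lattice of $\Gamma$ has the form $r\xi$ for some choice of $\xi$. Hence $\per(\gamma)$ vanishes almost everywhere on $V$, and $\gamma\in\Pi_{\le d-1}$ by Lemma \ref{lem:descent}(2).
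\end{proof}

In dual form, the theorem says that on finite families, superlattice counts span the even translation-invariant valuations.

\begin{corollary}
Let $\varphi$ be a linear functional on $\Pi$ with $\varphi(\bar\alpha)=\varphi(\alpha)$ for all $\alpha$. On any finite set of lattice polytopes, $P\mapsto\varphi([P])$ agrees with a linear combination of the functions $P\mapsto|P\cap\Lambda|$.
\end{corollary}

\begin{proof}
The functionals $\alpha\mapsto U_\alpha(\Lambda)$ separate the points of the finite-dimensional space spanned by the classes $[P]+[-P]$. So they span its dual.
\end{proof}

\section{Faces and shadows}\label{sec:faces}

We next develop a geometric test for the vanishing of a component $\alpha_k$. The first lemma is a lattice form of the separation theorem for the polytope algebra \cite{McM89}.

\begin{lemma}\label{lem:separation}
Let $R_1,\dots,R_r$ be lattice polytopes with Minkowski sum $D$, let $c_1,\dots,c_r\in\R$, and let $k\ge0$. Suppose that $\sum_ic_i\vol_k((R_i)_u)=0$ for every $u\in\R^n$ with $\dim D_u=k$. Then $\sum_ic_i[R_i]_k=0$.
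\end{lemma}

\begin{proof}
We induct on $d=\dim D$. After lattice translations, all $R_i$ lie in a rational subspace $V$ of dimension $d$. For nonzero $u\in V$, the faces $(R_i)_u$ inherit the hypothesis, and their sum has dimension less than $d$. Hence
\begin{equation}\label{eq:faces}
\sum_ic_i[(R_i)_u]_k=0\qquad\text{for all }u\in V\setminus\{0\}.
\end{equation}

Fix a nonzero $z\in V$ and let $H=\{u\in V\mid\langle u,z\rangle=1\}$. Let $\tau$ range over the relatively open cones of the normal fan of $D$ in $V$. If $R=tR_i$ for an integer $t\ge1$, then $R_u$ is the same face $R_\tau$ for all $u\in\tau$. We claim that for $x\in V$,
\begin{equation}\label{eq:visible}
\one_R(x)-\lim_{\varepsilon\downarrow0}\one_R(x+\varepsilon z)=\sum_{\tau\ne\{0\}}\chi(\one_{\tau\cap H})\,\one_{R_\tau}(x).
\end{equation}
Both sides vanish if $x\notin R$. If $x\in R$, the normal cone $K=\{u\in V\mid x\in R_u\}$ is the disjoint union of the $\tau$ with $x\in R_\tau$. The right side is then $\chi(\one_{K\cap H})$. This is $1$ if $\langle u,z\rangle>0$ for some $u\in K$, and $0$ otherwise. The first case occurs exactly when $x+\varepsilon z\notin R$ for all $\varepsilon>0$, which proves the claim.

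Let $g=\per(\sum_ic_i[R_i]_k)$. Periodize \eqref{eq:visible}, sum over $i$ with weights $c_i$, and take the coefficient of $t^k$. By \eqref{eq:faces}, we obtain $g(x)=\lim_{\varepsilon\downarrow0}g(x+\varepsilon z)$ for all $x,z\in V$. Thus $g$ is continuous along every line in $V$. It takes finitely many values, so it is constant on $V$. This conclusion also holds trivially when $d=0$.

The mean of $g$ over $V/(V\cap\Z^n)$ is proportional to the coefficient of $t^k$ in $t^d\sum_ic_i\vol_d(R_i)$. This is zero if $k\ne d$. If $k=d$, it is zero by the hypothesis with $u=0$. So $g$ vanishes on $V+\Z^n$, which contains its support. Lemma \ref{lem:descent}(1) finishes the proof.
\end{proof}

\begin{definition}\label{def:balanced}
Let $P,Q\subset\R^n$ be polytopes and put $D=(P-P)+(Q-Q)$. We call the pair \emph{$k$-balanced} if
$$\vol_k(P_u)+\vol_k(P_{-u})=\vol_k(Q_u)+\vol_k(Q_{-u})$$
for every $u\in\R^n$ with $\dim D_u=k$.
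\end{definition}

There is one equation for each $k$-dimensional face of $D$, and every pair is $0$-balanced. These equations can be read off from the volumes of $k$-dimensional shadows, which are known in convex geometry as projection functions; see for instance \cite{GSW}.

\begin{lemma}\label{lem:shadows}
Let $k\ge1$. If $\vol_k(\pi P)=\vol_k(\pi Q)$ for every linear map $\pi\colon\R^n\to\R^k$, then $P$ and $Q$ are $k$-balanced.
\end{lemma}

\begin{proof}
Fix $u$ with $\dim D_u=k$, and let $V$ be the linear subspace parallel to $D_u$. Each of the faces $P_{\pm u}$ and $Q_{\pm u}$ lies in a translate of $V$. A generic linear map $\omega\colon\R^n\to\R^{k-1}$ has the following two properties. It maps $V$ onto $\R^{k-1}$. Also, $x\mapsto(\langle u,x\rangle,\omega x)$ is injective on every $k$-dimensional face of $P$ or $Q$ on which $\langle u,\cdot\rangle$ is not constant. Fix such an $\omega$, and choose $z\in\R^n$ so that $x\mapsto(\langle z,x\rangle,\omega x)$ is injective on $V$. This map multiplies volumes in $V$ by a constant $\kappa>0$.

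Let $\pi_s(x)=(\langle u+sz,x\rangle,\omega x)$. For $R\in\{P,Q\}$, write $R^y=R\cap\omega^{-1}(y)$. Then
$$\vol_k(\pi_sR)=\int_{\omega R}\wid(R^y,u+sz)\,dy,$$
where for $k=1$ the integral is evaluation at the single point of $\R^0$. For any polytope $K$, the right derivative of $s\mapsto h(K,u+sz)$ at $0$ exceeds the left derivative by $\wid(K_u,z)$. By dominated convergence, the corresponding jump for $\vol_k(\pi_sR)$ is
\begin{equation}\label{eq:jump}
\int_{\omega R}\Bigl(\wid\bigl((R^y)_u,z\bigr)+\wid\bigl((R^y)_{-u},z\bigr)\Bigr)\,dy.
\end{equation}

Discard the null set of $y$ that lie in $\omega F$ for some face $F$ of $R$ with $\dim\omega F<k-1$. We claim that for the remaining $y$, the face $(R^y)_u$ is a point unless $y\in\omega(R_u)$. Suppose that it has an edge $e$. Take $x$ in the relative interior of $e$, and let $F$ be the face of $R$ with $x$ in its relative interior. Then $F\cap\omega^{-1}(y)=e$ and $\dim\omega F=k-1$, so $\dim F=k$. Both $\omega$ and $\langle u,\cdot\rangle$ are constant on $e$. By the choice of $\omega$, the functional $\langle u,\cdot\rangle$ is constant on $F$. Now let $x'\in R$. Since $y$ is interior to $\omega F$, for small $\varepsilon>0$ there is an $x''\in F$ with $(1-\varepsilon)x''+\varepsilon x'\in R^y$. As $x$ maximizes $\langle u,\cdot\rangle$ on $R^y$ and $\langle u,x''\rangle=\langle u,x\rangle$, we get $\langle u,x'\rangle\le\langle u,x\rangle$. So $x\in R_u$, which proves the claim.

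If $y\in\omega(R_u)$, then $(R^y)_u=R_u\cap\omega^{-1}(y)$. The same statements hold for $-u$. Therefore \eqref{eq:jump} equals $\kappa\bigl(\vol_k(R_u)+\vol_k(R_{-u})\bigr)$. By hypothesis, it is the same for $R=P$ and $R=Q$.
\end{proof}

The next lemma is the reason why dimensions one and two suffice.

\begin{lemma}\label{lem:newton}
A pair that is $1$-balanced and $2$-balanced is $k$-balanced for all $k$.
\end{lemma}

\begin{proof}
Let $(R_1,R_2,R_3,R_4)=(P,-P,Q,-Q)$. For a face $F=D_u$ of dimension $d\ge1$, define a linear functional $L_F$ on the forms of degree $d$ in $x_1,\dots,x_4$ by
$$L_F(x_{i_1}\cdots x_{i_d})=\MV\bigl((R_{i_1})_u,\dots,(R_{i_d})_u\bigr).$$
Put $s_k=x_1^k+x_2^k-x_3^k-x_4^k$. The pair is $k$-balanced if and only if $L_F(s_k)=0$ for all faces $F$ of dimension $k$.

Let $d\ge2$ and let $f$ be a form of degree $d-1$. By Theorem \ref{thm:mixed}, $L_F(x_if)$ is a linear combination of the numbers $L_{F'}(f)$, where $F'$ ranges over the facets of $F$. Induction on $d$ now gives $L_F(s_jM)=0$ for $j\in\{1,2\}$ and every monomial $M$ of degree $d-j$.

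By Newton's identities, $x_1^k+x_2^k$ is a polynomial in $x_1+x_2$ and $x_1^2+x_2^2$. The same polynomial expresses $x_3^k+x_4^k$ through $x_3+x_4$ and $x_3^2+x_4^2$. Hence $s_k$ lies in the homogeneous ideal generated by $s_1$ and $s_2$, and $L_F(s_k)=0$ whenever $\dim F=k$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first treat one Ehrhart coefficient at a time. For a lattice polytope $P$ and a superlattice $\Lambda$, write
$$|tP\cap\Lambda|=\sum_kE_k(P,\Lambda)\,t^k.$$
By Corollary \ref{cor:poly}, $E_k(P,\Lambda)=U_{[P]_k}(\Lambda)$.

\begin{proposition}\label{prop:graded}
Let $P,Q\subset\R^n$ be lattice polytopes, let $\alpha=[P]+[-P]-[Q]-[-Q]$, and let $k\ge1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $E_k(P,\Lambda)=E_k(Q,\Lambda)$ for every superlattice $\Lambda$.
\item $\alpha_k=0$.
\item $\vol_k(\pi P)=\vol_k(\pi Q)$ for every linear map $\pi\colon\R^n\to\R^k$.
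\item $P$ and $Q$ are $k$-balanced.
\end{enumerate}
\end{proposition}

\begin{proof}
The class $\alpha_k$ is even, and $U_{\alpha_k}(\Lambda)=2E_k(P,\Lambda)-2E_k(Q,\Lambda)$. So (a) and (b) are equivalent by Theorem \ref{thm:injective}.

By Theorem \ref{thm:euler} and translation invariance, $[R]\mapsto\vol_k(\pi R)$ extends to a linear functional $\varphi$ on $\Pi$. It satisfies $\varphi(\delta_t\alpha)=t^k\varphi(\alpha)$. Hence
$$\varphi(\alpha_k)=\varphi(\alpha)=2\vol_k(\pi P)-2\vol_k(\pi Q),$$
and (b) implies (c). Lemma \ref{lem:shadows} shows that (c) implies (d). Lemma \ref{lem:separation}, applied to $P,-P,Q,-Q$, shows that (d) implies (b).
\end{proof}

\begin{theorem}\label{thm:main}
For lattice polytopes $P,Q\subset\R^n$, the following are equivalent.
\begin{enumerate}[(1)]
\item $|P\cap\Lambda|=|Q\cap\Lambda|$ for every lattice $\Lambda\supseteq\Z^n$.
\item $P$ and $Q$ are $G$-equidecomposable.
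\item For $k=1$ and $k=2$, we have $\vol_k(\pi P)=\vol_k(\pi Q)$ for every linear map $\pi\colon\R^n\to\R^k$.
\item $P-P=Q-Q$, and for every two-dimensional face $(P-P)_u$,
$$\vol_2(P_u)+\vol_2(P_{-u})=\vol_2(Q_u)+\vol_2(Q_{-u}).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\alpha=[P]+[-P]-[Q]-[-Q]$. Since $U_\alpha=2U_P-2U_Q$, Theorem \ref{thm:injective} shows that (1) is equivalent to $\alpha=0$. By Lemmas \ref{lem:cut} and \ref{lem:descent}(1), so is (2).

If $\alpha=0$, then (3) holds by Proposition \ref{prop:graded}. Conversely, (3) implies that the pair is $k$-balanced for $k=1,2$, and then for all $k\ge0$ by Lemma \ref{lem:newton}. By Lemma \ref{lem:separation}, every $\alpha_k$ vanishes, so $\alpha=0$.

Finally, the case $k=1$ of (3) says that $P$ and $Q$ have the same widths, that is, $P-P=Q-Q$. When this holds, the polytope $D$ of Definition \ref{def:balanced} is $2(P-P)$. The second half of (4) then says that the pair is $2$-balanced. By Proposition \ref{prop:graded}, this is the case $k=2$ of (3).
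\end{proof}

Combining the theorem with Proposition \ref{prop:graded} gives the following.

\begin{corollary}
If the Ehrhart polynomials of two lattice polytopes have the same linear and quadratic coefficients in every superlattice, then they are equal in every superlattice.
\end{corollary}

\begin{example}\label{ex:product}
Let $X=\conv\{0,e_1,e_2\}\subset\R^2$, and let $P=X\times X$ and $Q=X\times(-X)$ in $\R^4$. These polytopes are unimodularly equivalent, and $P-P=Q-Q$. Their images under $(x,y)\mapsto x+y$ have areas $2$ and $3$, so $U_P\ne U_Q$. Indeed, they contain $10$ and $9$ points of the lattice $\Z^4+\Z\cdot\frac13(1,1,1,1)$.
\end{example}

\begin{remark}
The vertices must be integral. The segments $[\frac15,\frac65]$ and $[\frac25,\frac75]$, an example from \cite{EHS}, have the same number of points in every superlattice of $\Z$. They are not $G$-equidecomposable, since they contain three and two points of the orbit of $\frac15$.
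\end{remark}

\section{Polytopes in general position}\label{sec:generic}

Figure \ref{fig:pair} shows that $U_P$ need not determine $P$ up to $G$. We now use condition (4) to show that, from dimension three on, such examples require parallel faces.

\begin{definition}
A polytope of dimension at least three is in \emph{general position} if none of its edges is parallel to a two-dimensional face disjoint from that edge.
\end{definition}

For example, every simplex of dimension at least three is in general position.

\begin{theorem}
Let $P$ and $Q$ be lattice polytopes with $U_P=U_Q$. If $P$ is in general position, then $Q=\pm P+v$ for some $v\in\Z^n$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $P-P=Q-Q$; call this polytope $K$. For an edge $e=K_u$, set $\lambda_P(e)=\vol_1(P_u)/\vol_1(e)$, and define $\lambda_Q$ and $\lambda_{-P}$ in the same way. Then $\lambda_{-P}=1-\lambda_P$. Since the graph of $K$ is connected, these ratios determine the vertices of a Minkowski summand of $K$ up to a common translation.

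Let $F=K_u$ be a two-dimensional face. As $\dim P\ge3$, the functional $\langle u,\cdot\rangle$ is not constant on $P$, so $P_u$ and $P_{-u}$ are disjoint. Both lie in planes parallel to $F$. By general position, either one of them is a point, or they are nonparallel segments.

In the first case, condition (4) says that the areas of $Q_u$ and $(-Q)_u$ add up to the area of their Minkowski sum $F$. Their mixed area is therefore zero. Since $F$ is two-dimensional, one of them is a point. Thus each of $\lambda_P$ and $\lambda_Q$ is identically $0$ or identically $1$ on the edges of $F$.

In the second case, $F$ is a parallelogram, and $\lambda_P$ takes the values $0$ and $1$ on its two pairs of opposite sides. The summand $Q_u$ is a possibly degenerate parallelogram with side ratios $a,b\in[0,1]$. Condition (4) gives $ab+(1-a)(1-b)=0$, so $\{a,b\}=\{0,1\}$.

In both cases, either $\lambda_Q=\lambda_P$ on all edges of $F$, or $\lambda_Q=1-\lambda_P$ on all edges of $F$. The two alternatives disagree on every edge, since $\lambda_P$ takes values in $\{0,1\}$. Any two two-dimensional faces of $K$ are joined by a sequence of such faces in which consecutive ones share an edge. So the same alternative holds everywhere, and $Q$ is a translate of $P$ or of $-P$. The translation vector is integral because the vertices are.
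\end{proof}

\begin{thebibliography}{McM89}

\bibitem[BK99]{BK}
I.~B\'ar\'any and J.-M.~Kantor.
Universal counting of lattice points in polytopes.
\emph{Publ. Inst. Math. (Beograd) (N.S.)}, 66(80):16--22, 1999.

\bibitem[Bar06]{Bar06}
A.~Barvinok.
Computing the Ehrhart quasi-polynomial of a rational simplex.
\emph{Math. Comp.}, 75:1449--1466, 2006.

\bibitem[Bar08]{Bar08}
A.~Barvinok.
\emph{Integer Points in Polyhedra}.
European Mathematical Society, Z\"urich, 2008.

\bibitem[BJ24]{BJ}
E.~Bullock and Y.~Jiang.
The Ehrhart series of alcoved polytopes.
arXiv preprint, December 2024.

\bibitem[EHS19]{EHS}
J.~Erbe, C.~Haase, and F.~Santos.
Ehrhart-equivalent $3$-polytopes are equidecomposable.
\emph{Proc. Amer. Math. Soc.}, 147:5373--5383, 2019.

\bibitem[GSW97]{GSW}
P.~Goodey, R.~Schneider, and W.~Weil.
On the determination of convex bodies by projection functions.
\emph{Bull. London Math. Soc.}, 29:82--88, 1997.

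\bibitem[Gre93]{Greenberg}
P.~Greenberg.
Piecewise $\mathrm{SL}_2\mathbf{Z}$ geometry.
\emph{Trans. Amer. Math. Soc.}, 335:705--720, 1993.

\bibitem[LL19]{LL}
N.~Lev and B.~Liu.
Multi-tiling and equidecomposability of polytopes by lattice translates.
\emph{Bull. London Math. Soc.}, 51:1079--1098, 2019.

\bibitem[LTT26]{LTT}
F.~Liu, J.~Tang, and S.~Tao.
Ehrhart-equivalent lattice polytopes are $\GL_d(\Z)$-equidecomposable.
arXiv:2612.05174, 2026.

\bibitem[McM77]{McM77}
P.~McMullen.
Valuations and Euler-type relations on certain classes of convex polytopes.
\emph{Proc. London Math. Soc. (3)}, 35:113--135, 1977.

\bibitem[McM89]{McM89}
P.~McMullen.
The polytope algebra.
\emph{Adv. Math.}, 78:76--130, 1989.

\bibitem[Mor93]{Morelli}
R.~Morelli.
Translation scissors congruence.
\emph{Adv. Math.}, 100:1--27, 1993.

\bibitem[Sch14]{Schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
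Cambridge University Press, second edition, 2014.

\end{thebibliography}

\end{document}
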